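\documentclass[10pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\h}{\mathfrak{h}_{\mathbb{R}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\bf Invariant measures on loop groups,\\
affine Harish-Chandra formula and $\Gamma$-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Pickrell's conjecture on the diagonal distribution of a bi-invariant measure on the formal completion of a loop group. This is the affine analogue of Harish-Chandra's formula for the $c$-function. The result holds for every simply connected compact simple group, every level $l\ge 0$ and every bi-invariant measure of that level. As a consequence we determine the law of the zero mode in the Birkhoff factorization.
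\end{abstract}

\section{Introduction}

Let $K$ be a simply connected compact Lie group with simple Lie algebra, and let $G$ be its complexification. A generic element of $G$ has a triangular factorization $g=n_-hn_+$. If $a(g)$ is the positive part of the diagonal factor $h$, then
\begin{equation}\label{hc}
\int_K a(g)^{2\lambda}\,dg=\prod_{\alpha>0}\frac{(\rho,\alpha)}{(\lambda+\rho,\alpha)} .
\end{equation}
This integral is Harish-Chandra's $c$-function, on which harmonic analysis on $G/K$ is built.

The loop group of $K$ has no Haar measure, but Pickrell \cite{memoir} found a substitute. It is a probability measure $\mu$ on the formal completion of the loop group of $G$, invariant under left and right translations by polynomial loops in $K$. It arises as a limit point of Wiener measures whose variance tends to infinity, and it has deformations with values in line bundles, labeled by a level $l$. The diagonal $a(g)$ still makes sense on the completion. Pickrell conjectured that
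\begin{equation}\label{main}
\int a(g)^{2\lambda}\,d\mu(g)=\prod_{\alpha>0}
\frac{\sin\big(\frac{\pi}{\kappa}(\rho,\alpha)\big)}{\sin\big(\frac{\pi}{\kappa}(\lambda+\rho,\alpha)\big)},
\qquad \kappa=l+h^\vee ,
\end{equation}
where $h^\vee$ is the dual Coxeter number and long roots have squared length $2$. See \cite{memoir}, \cite{sigma} and the survey of open problems \cite{notes}.

In this article we prove (\ref{main}). The proof uses only the invariance of $\mu$. It therefore applies to every bi-invariant measure, and in particular to every one obtained from Wiener measures.

The closest earlier work explains the shape of the formula. Lu \cite{lu} showed that Haar measure on $K$ is a product measure in root subgroup coordinates, which gives (\ref{hc}). These coordinates were extended to sufficiently regular loops in \cite{sigma}, \cite{pp}, and (\ref{main}) is what one would get if $\mu$ were the analogous infinite product. That description of $\mu$ is itself conjectural. To our knowledge (\ref{main}) had not been proved for any $K$. Related measures were recently constructed by Baverez \cite{baverez} and, for $SU(2)$, by Guillarmou, Kupiainen and Rhodes \cite{gkr}. Over non-archimedean fields there is an affine Gindikin--Karpelevich formula \cite{bgkp}. We use none of these last three works, and we do not prove Pickrell's other main conjecture, the uniqueness of $\mu$.

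Our starting point is Zeitlin's treatment of the loop $ax+b$ group \cite{zeitlin}. There an integral over loops of a character of the $a$-coordinate is regarded as a loop $\Gamma$-function. Its functional equation is deduced from the translation formula for conditional Wiener measure, without computing the integral. We treat the left side of (\ref{main}) in the same way. Translations give one functional equation for each simple affine root, by the rank one reduction familiar from the work of Gindikin and Karpelevich. As for the ordinary $\Gamma$-function, these equations leave a periodic factor undetermined. We remove it by logarithmic convexity, in the manner of the Bohr--Mollerup theorem. The convexity comes from a translation formula for $\mu$ conditioned on subvarieties of finite codimension, which is the main technical step.

The article is organized as follows. Section 2 treats the finite-dimensional integrals that we need. Section 3 recalls the formal completion and its invariant measures. In Section 4 we construct the conditional measures and prove their translation formula. Section 5 contains the proof of (\ref{main}) and its consequences. Section 6 lists some remaining problems.

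\section{Diagonal distribution on a compact group and $c$-function}

Fix a triangular decomposition of $G$ compatible with $K$. Let $\h$ be the real span of the coroots, $Q^\vee$ the coroot lattice, $\theta$ the highest root and $\rho$ the half sum of the positive roots. We identify $\h$ with its dual by the invariant form with $(\theta,\theta)=2$. Then $h^\vee=(\rho,\theta)+1$ and $a^{\lambda}=e^{(\lambda,\log a)}$. Formula (\ref{hc}) holds when ${\rm Re}\,(\lambda+\rho,\alpha)>0$ for all $\alpha>0$; see \cite{helgason}, \cite{lu}.

For $s\in\R$ and $\omega>0$ put
\begin{equation}\label{psi}
\psi_s(\omega)=\frac{1}{2\sinh\omega}\int_{-\omega}^{\omega}e^{st}\,dt,\qquad \psi_s(0)=1 .
\end{equation}
This function is even in $s$.\\

\noindent{\bf Proposition 2.1.} {\it Let $P\in GL(2,\C)$. Write the eigenvalues of $P^*P$ as $De^{\pm\omega}$, where $D=|\det P|$ and $\omega\ge0$. Then for $s>0$}
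\begin{equation}\label{rankone}
\int_{SU(2)}\int_{SU(2)}|(kPk')_{11}|^{2(s-1)}\,dk\,dk'=\frac{D^{s-1}}{s}\,\psi_s(\omega).
\end{equation}

\noindent{\bf Proof.} The squared modulus of a coordinate of a uniform unit vector in $\C^2$ is uniform on $[0,1]$. Hence $|(kPk')_{11}|^2$ is distributed as
$$
U_1D\big(U_2e^{\omega}+(1-U_2)e^{-\omega}\big),
$$
with $U_1,U_2$ independent and uniform on $[0,1]$. The mean of $U_1^{s-1}$ is $1/s$. If $\omega>0$, substitute $U_2e^{\omega}+(1-U_2)e^{-\omega}=e^t$. The case $\omega=0$ is immediate. \hfill$\blacksquare$\\

\noindent{\bf Proposition 2.2.} {\it A $K$-bi-invariant probability measure on $G$ is determined by the law of $a(g)$.}\\

\noindent{\bf Proof.} In the Iwasawa decomposition $g=kbn$, the factor $k$ has Haar distribution and is independent of $b$. Moreover $a(g)=a(k)b$. By (\ref{hc}) the characteristic function of $\log a(k)$ has no zeros, so the law of $b$ is determined. This law gives the spherical transform of the measure, and that transform is injective \cite{helgason}. \hfill$\blacksquare$

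\section{Formal completion and invariant measures: a reminder}

\noindent{\bf Notation.} We consider the untwisted affine Lie algebra $\mathfrak{g}[z,z^{-1}]\oplus\C\mathbf{c}$ of $G$. It has Chevalley generators $e_i,f_i$, simple roots $\alpha_i$ and fundamental weights $\Lambda_i$, where $0\le i\le r$. Its Weyl group is $W$, with simple reflections $s_i$, and $\hat\rho=\sum_i\Lambda_i$. Elements of $\h$ are regarded as weights of level zero. With this convention $\alpha_0=-\theta$ and $\hat\rho=\rho+h^\vee\Lambda_0$ as functions on the span of the affine coroots.\\

\noindent{\bf 3.1. The formal completion.} The facts in this subsection are standard; see \cite{kac}, \cite{kumar}, \cite{memoir}.

Let $\mathcal{G}$ be the Kac--Moody group, a central extension of $G(\C[z,z^{-1}])$ by $\C^*$, and let $H$ be its Cartan subgroup. The group $\mathcal{G}$ is generated by the subgroups $G_i\cong SL(2,\C)$ attached to the simple roots. The subgroups $K_i\cong SU(2)$ of the $G_i$ generate a group $\mathcal{K}$, which projects onto the group of polynomial loops in $K$. For $v\in W$ we choose a representative $\bar v\in\mathcal{K}$.

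Let $\mathcal{G}^{\pm}$ be the corresponding central extensions of $G(\C((z^{\pm1})))$. Let $\N^{\pm}\subset\mathcal{G}^\pm$ be the pro-unipotent subgroups attached to the positive and the negative roots. Put
$$
\mathcal{X}=\mathcal{G}^-\times_{\mathcal{G}}\mathcal{G}^+ .
$$
The {\it formal completion} of the loop group is $\mathcal{X}/\C^*$. The group $\mathcal{G}$ acts on it from both sides. We need three properties.

a) The space $\mathcal{X}$ is the disjoint union of the cells $\N^-\bar vH\N^+$, $v\in W$. On the big cell $\N^-H\N^+$ the factorization $g=n_-h(g)n_+$ is unique. The group $H/\C^*$ is the Cartan subgroup of $G$, and $a(g)$ denotes the positive part of the class of $h(g)$.

b) An integrable highest weight module $L(\Lambda)$ is graded by the affine root lattice. It has a positive definite Hermitian form, linear in the first argument, for which $e_i^*=f_i$ and the graded pieces are orthogonal. Let $\xi_\Lambda$ be a unit highest vector. The group $\mathcal{G}^+$ acts on $L(\Lambda)$, and $\mathcal{G}^-$ acts on the direct product of its graded pieces. So the matrix coefficients $\la g\eta,\eta'\ra$ are defined for $g\in\mathcal{X}$ and $\eta,\eta'\in L(\Lambda)$. Put $\sigma_i(g)=\la g\xi_{\Lambda_i},\xi_{\Lambda_i}\ra$. The big cell is the set where no $\sigma_i$ vanishes, and there $\sigma_i(g)=h(g)^{\Lambda_i}$.

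c) We have $\N^-=\exp(\C f_i)R_i$, where $R_i=\N^-\cap\bar s_i^{-1}\N^-\bar s_i$ is normalized by $G_i$ and $H$. For $v\in W$ the group $Q=\bar v^{-1}\N^-\bar v$ equals $(Q\cap\N^-)(Q\cap\N^+)$.\\

\noindent{\bf 3.2. Bi-invariant measures.} From now on $l\ge0$ is a real number and $\kappa=l+h^\vee$.\\

\noindent{\bf Definition 3.1.} {\it A bi-invariant measure of level $l$ is a Borel probability measure $\mu$ on $\mathcal{X}/\C^*$, carried by the big cell, such that
\begin{equation}\label{inv}
\int\varphi(\gamma g\gamma')\,\Big|\frac{\sigma_0(\gamma g\gamma')}{\sigma_0(g)}\Big|^{2l}d\mu(g)=\int\varphi\,d\mu
\end{equation}
for all $\gamma,\gamma'\in\mathcal{K}$ and all Borel functions $\varphi\ge0$.}\\

For $l=0$ the weight is $1$, and (\ref{inv}) is ordinary bi-invariance. In that case the condition on the big cell is automatic, as we check in Subsection 4.1. For $l>0$, (\ref{inv}) says that $|\sigma_0|^{-2l}\mu$ is a bi-invariant measure with values in a line bundle.\\

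\noindent{\bf Theorem 3.1.} \cite{memoir} {\it There exists a bi-invariant measure of level $0$.}\\

The measures with values in line bundles are also constructed in \cite{memoir}. Nothing below depends on how they are constructed.

\section{Conditional measures and their translation formula}

\noindent{\bf 4.1. Root subgroup coordinates.} Fix a finite or infinite sequence $i_1,i_2,\dots$ such that all the words $v_m=s_{i_m}\cdots s_{i_1}$ are reduced. Put $\beta_j=v_{j-1}^{-1}\alpha_{i_j}$. Then $\beta_1,\dots,\beta_m$ are the positive roots that $v_m$ makes negative, and their sum is $\hat\rho-v_m^{-1}\hat\rho$. It follows that
\begin{equation}\label{sum}
\la\beta_1+\dots+\beta_m,\beta_{m+1}^\vee\ra=\la\hat\rho,\beta_{m+1}^\vee\ra-1 .
\end{equation}
For $\beta=\beta_j$, let $G_\beta,K_\beta,E_\beta,F_\beta$ be the images of $G_{i_j},K_{i_j},e_{i_j},f_{i_j}$ under conjugation by $\bar v_{j-1}^{-1}$. We write elements of $G_\beta$ as $2\times2$ matrices. For $c\in\C$ put
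\begin{equation}\label{k}
k_\beta(c)=\frac{1}{\sqrt{1+|c|^2}}\begin{pmatrix}1&-\bar c\\ c&1\end{pmatrix}
=e^{cF_\beta}\,(1+|c|^2)^{-\beta^\vee/2}\,e^{-\bar cE_\beta}\in K_\beta .
\end{equation}

Define
$$
Q_m=\bar v_m^{-1}\N^-\bar v_m,\qquad S_m=Q_mH\N^+=(Q_m\cap\N^-)H\N^+ .
$$
Thus $S_0$ is the big cell and contains every $S_m$. Left multiplication by $Q_m$ preserves $S_m$ and does not change $h(\cdot)$ on it. Left multiplication by $H$ also preserves $S_m$.

When $m$ is fixed we write $\beta=\beta_{m+1}$, $E=E_\beta$, $F=F_\beta$ and $R=\bar v_m^{-1}R_{i_{m+1}}\bar v_m$. The group $G_\beta$ normalizes $R$, and $Q_m=e^{\C F}R$, $Q_{m+1}=Re^{\C E}$. Hence
\begin{equation}\label{strata}
S_{m+1}=RH\N^+,\qquad S_m=e^{\C F}S_{m+1}.
\end{equation}

Let $\xi=\xi_{\hat\rho}$. On the big cell put
$$
\pi_j(g)=\frac{\la g\xi,\eta_j\ra}{\la g\xi,\xi\ra},\qquad
\eta_j=\frac{F_{\beta_j}\xi}{\|F_{\beta_j}\xi\|^2}.
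$$
Give the piece of $L(\hat\rho)$ of weight $\hat\rho-\nu$ the {\it $m$-degree} $-{\rm ht}(v_m\nu)$, where ${\rm ht}$ is the height. For $q\in Q_m$ the operator $q-1$ strictly lowers the $m$-degree. The vector $\xi$ has $m$-degree $0$, while $\eta_1,\dots,\eta_m$ have positive $m$-degree. Therefore
\begin{equation}\label{vanish}
\pi_1=\dots=\pi_m=0\quad\mbox{on } S_m .
\end{equation}

\noindent{\bf Proposition 4.1.} {\it Let $y\in S_m$ and $c=\pi_{m+1}(y)$.\\
i) We have $y=k_\beta(c)y'$ with $y'\in S_{m+1}$, and this is the only factorization of $y$ of this form. Moreover $h(y)=(1+|c|^2)^{-\beta^\vee/2}h(y')$.\\
ii) Let $\gamma\in G_\beta$ and $u=\gamma_{11}+\gamma_{12}c$. If $u\neq0$, then $\gamma y\in S_m$ and $h(\gamma y)=u^{\beta^\vee}h(y)$.}\\

\noindent{\bf Proof.} By (\ref{strata}), $y=e^{c'F}y_1$ with $c'\in\C$ and $y_1\in S_{m+1}$. Since $E\eta_{m+1}=\xi$, (\ref{vanish}) gives $\pi_{m+1}(y)=c'$. So $c'=c$. Both $H$ and $e^{\C E}$ preserve $S_{m+1}$, and i) follows from (\ref{k}). For ii), use the Gauss decomposition
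\begin{equation}\label{gauss}
\gamma e^{cF}=e^{\tilde cF}u^{\beta^\vee}e^{bE},\qquad \tilde c,b\in\C,
\end{equation}
and apply it to $y_1$. \hfill$\blacksquare$\\

\noindent{\bf Remark.} Any cell other than the big one has the form $\bar v_{m+1}S_{m+1}$ for some reduced word. By ii), almost every element of $K_{i_{m+1}}$ moves a given point of this cell into the cell $\bar v_mS_m$. Averaging over $K_{i_{m+1}}$ shows that an invariant probability measure does not charge it.\\

Iterating i), we write each element of the big cell uniquely as
\begin{equation}\label{fact}
g=k(\zeta)y,\qquad k(\zeta)=k_{\beta_1}(\zeta_1)\cdots k_{\beta_m}(\zeta_m),\qquad \zeta\in\C^m,\quad y\in S_m .
\end{equation}
We denote the two components by $\zeta(g)$ and $y_m(g)$. They satisfy
\begin{equation}\label{afact}
a(g)^{2\lambda}=a(y_m(g))^{2\lambda}\prod_{j=1}^m(1+|\zeta_j(g)|^2)^{-\la\lambda,\beta_j^\vee\ra}.
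\end{equation}

In the rest of this section only left translations occur. So we pass to the quotient $\B\cong\N^-\times H/\C^*$ of the big cell by $\C^*$ and by right multiplication by $\N^+$. We keep the notation $S_m$ and $\mu$ for the images in $\B$. As coordinates on $\B$ we use the ratios $\la g\xi_\Lambda,\eta\ra/\la g\xi_\Lambda,\xi_\Lambda\ra$ and the characters of $H/\C^*$. They make $\B$ a separable metrizable space.

Each $G_{\beta_j}$ acts locally finitely on $L(\Lambda)$. Hence, for $\gamma\in G_{\beta_j}$, the condition that $\gamma g$ lie in the big cell is open in $(\gamma,g)$. On that open set each coordinate of $\gamma g$ is a rational function of $\gamma$ and of finitely many coordinates of $g$. Consequently $\zeta(g)$ and each coordinate of $y_m(g)$ are smooth functions of finitely many coordinates of $g$.\\

\noindent{\bf 4.2. The transversal Jacobian.} The group $G_\beta$ moves a generic point of $S_m$ within $S_m$. We now compute how it distorts volume in the transversal directions.\\

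\noindent{\bf Proposition 4.2.} {\it Let $y,\gamma,u$ be as in Proposition 4.1, with $u\ne0$. The map $t\mapsto\zeta(\gamma k(t)y)$ is smooth near $0\in\C^m$ and vanishes at $0$. Its differential $J$ at $0$ satisfies}
$$
\det\nolimits_{\R}J=|u|^{2-2\la\hat\rho,\beta^\vee\ra}.
$$

\noindent{\bf Proof.} Only the last assertion needs proof. Let $\pi=(\pi_1,\dots,\pi_m)$. We first differentiate $t\mapsto\pi(\gamma k(t)y)$ at $0$. To first order,
$$
k(t)=1+\sum_{p\le m}\big(t_pF_{\beta_p}-\bar t_pE_{\beta_p}\big).
$$
The subgroups $\exp(\C E_{\beta_p})$ lie in $R$. Since $\gamma$ normalizes $R$, we have $\gamma\exp(\C E_{\beta_p})y\subset S_m$. By (\ref{vanish}) the terms with $\bar t_p$ therefore contribute nothing. The differential is thus complex linear, with matrix
$$
B(\gamma,y)_{jp}=\frac{\la\gamma F_{\beta_p}y\xi,\eta_j\ra}{\la\gamma y\xi,\xi\ra},\qquad 1\le j,p\le m .
$$

Write $y=e^{cF}y_1$ with $y_1\in S_{m+1}$. By (\ref{gauss}),
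$$
\gamma F_{\beta_p}y\xi=e^{\tilde cF}u^{\beta^\vee}e^{bE}\big({\rm Ad}(e^{-cF})F_{\beta_p}\big)y_1\xi,
\qquad
\la\gamma y\xi,\xi\ra=u^{\la\hat\rho,\beta^\vee\ra}\la y_1\xi,\xi\ra .
$$
Let $V$ be the span of $F_{\beta_1},\dots,F_{\beta_m}$. It is the sum of the root spaces of the negative roots that $v_m$ makes positive. For $p\le m$, the root $-v_m\beta_p$ is positive and different from the simple root $v_m\beta$. So if $-\beta_p\pm\beta$ is a root, then $v_m$ makes it positive. This has two consequences.

First, ${\rm ad}\,F$ preserves $V$ and is nilpotent on it. So the factor ${\rm Ad}(e^{-cF})$ does not affect $\det B$.

Second, $EF_{\beta_j}\xi=[E,F_{\beta_j}]\xi$, and the bracket either lies in $V$ or kills $\xi$. So $E=F^*$ preserves $V\xi$, which is the span of the $\eta_j$, and is nilpotent on it. Moving $e^{\tilde cF}$ to the second argument of the form shows that this factor does not affect $\det B$ either.

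The factor $u^{\beta^\vee}$ then multiplies the $j$-th row by $u^{\la\hat\rho-\beta_j,\beta^\vee\ra}$. We obtain
$$
\det B(\gamma,y)=u^{-\la\beta_1+\dots+\beta_m,\beta^\vee\ra}
\det\Big[\frac{\la e^{bE}F_{\beta_p}y_1\xi,\eta_j\ra}{\la y_1\xi,\xi\ra}\Big]_{j,p}.
$$
Now $e^{bE}\in Q_{m+1}$ and $y_1\xi\in\C\, Q_{m+1}\xi$. Hence $e^{bE}F_{\beta_p}y_1\xi/\la y_1\xi,\xi\ra$ equals $F_{\beta_p}\xi$ plus terms of lower $(m+1)$-degree. If we order the indices by this degree, the last matrix is triangular with ones on the diagonal. By (\ref{sum}),
\begin{equation}\label{detB}
\det B(\gamma,y)=u^{1-\la\hat\rho,\beta^\vee\ra}.
\end{equation}

Finally, write $\gamma k(t)y=k(\zeta(t))y(t)$ as in (\ref{fact}), so that $\zeta(0)=0$ and $y(0)=\gamma y$. The function $(s,t)\mapsto\pi(k(s)y(t))$ is smooth near $(0,0)$ and vanishes for $s=0$. The chain rule gives $B(\gamma,y)=B(1,\gamma y)J$. By (\ref{detB}), $\det B(1,\gamma y)=1$. So $J$ is complex linear with determinant (\ref{detB}). \hfill$\blacksquare$\\

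\noindent{\bf 4.3. The translation formula.} Let $\mu$ be a bi-invariant measure of level $l$, and let $\mu_m$ be the law of $y_m(g)$. Put
$$
N_j=\la\hat\rho+l\Lambda_0,\beta_j^\vee\ra\ge1,\qquad
p_N(c)=\frac{N}{\pi}(1+|c|^2)^{-1-N}.
$$
The function $p_N$ is a probability density on $\C$, and
\begin{equation}\label{beta}
\int_\C(1+|c|^2)^{-s}p_N(c)\,d^2c=\frac{N}{N+s},\qquad s>-N .
\end{equation}
The next theorem shows that $\mu_m$ is $\mu$ conditioned on $S_m$. Its proof rests on the translation formula (\ref{trans}).\\

\noindent{\bf Theorem 4.1.} {\it Under $\mu$ the variables $\zeta_1,\dots,\zeta_m,y_m$ are independent, and $\zeta_j$ has density $p_{N_j}$.}\\

\noindent{\bf Proof.} There is nothing to prove for $m=0$. Assume the assertion for $m$. Put $p(t)=\prod_{j\le m}p_{N_j}(t_j)$ and $N=N_{m+1}$. Let $\gamma\in K_\beta$, and let $\varphi\ge0$ be bounded and continuous on $\B$. We claim that
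\begin{equation}\label{trans}
\int\varphi\,d\mu_m\ \ge\ \int_{\{u\ne0\}}\varphi(\gamma y)\,|u|^{2(N-1)}\,d\mu_m(y),
\qquad u=\gamma_{11}+\gamma_{12}\pi_{m+1}(y).
\end{equation}

For $m=0$ this follows from (\ref{inv}) and Proposition 4.1. For $m\ge 1$, choose a continuous compactly supported function $\chi\ge0$ on $\C^m$ with integral $1$. Put
$$
\Phi_\varepsilon(g)=\varepsilon^{-2m}\chi(\zeta(g)/\varepsilon)\,\varphi(g)
$$
on the big cell, and $\Phi_\varepsilon=0$ elsewhere. By the induction hypothesis and bounded convergence, as $\varepsilon\to0$,
$$
\int\Phi_\varepsilon\,d\mu=\iint\varphi(k(\varepsilon t)y)\chi(t)p(\varepsilon t)\,dt\,d\mu_m(y)
\ \longrightarrow\ p(0)\int\varphi\,d\mu_m .
$$
On the other hand, (\ref{inv}) shows that the same integral equals
$$
\iint\varphi(\gamma g)\,\chi\Big(\frac{\zeta(\gamma g)}{\varepsilon}\Big)
\Big|\frac{\sigma_0(\gamma g)}{\sigma_0(g)}\Big|^{2l}p(\varepsilon t)\,dt\,d\mu_m(y),
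\qquad g=k(\varepsilon t)y ,
$$
where the integrand is $0$ if $\gamma g$ is outside the big cell. Fix $t$ and $y$ with $u\ne0$. By Propositions 4.1 and 4.2, the integrand tends to
$$
\varphi(\gamma y)\,\chi(Jt)\,|u|^{2l\la\Lambda_0,\beta^\vee\ra}\,p(0).
$$
Also $\int\chi(Jt)\,dt=|u|^{2\la\hat\rho,\beta^\vee\ra-2}$. Fatou's lemma now gives (\ref{trans}).

Next we integrate (\ref{trans}) over $\gamma\in K_\beta$. Write $y=k_\beta(c)y'$. For almost every $\gamma$ we have $\gamma k_\beta(c)=k_\beta(\tilde c)\tau$, with $\tau$ in the diagonal circle of $K_\beta$. Under Haar measure $\tilde c$ and $\tau$ are independent, $\tilde c$ has density $p_1$, and $\tau$ is uniform. Comparing upper left entries gives
$$
|u|^2=\frac{1+|c|^2}{1+|\tilde c|^2}.
$$
Since $(1+|\tilde c|^2)^{1-N}p_1(\tilde c)=p_N(\tilde c)/N$, we obtain
\begin{equation}\label{dom}
\int\varphi\,d\mu_m\ \ge\ \iint\varphi(k_\beta(\tilde c)y'')\,p_N(\tilde c)\,d^2\tilde c\,d\nu(y'').
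\end{equation}
Here $\nu$ is the measure on $S_{m+1}$ which is the image of $N^{-1}(1+|c|^2)^{N-1}d\mu_m(y)\,d\tau$ under $(y,\tau)\mapsto\tau y'$.

Taking $\varphi=1$ shows that the total mass $|\nu|$ is at most $1$. So (\ref{dom}) is an inequality $\mu_m\ge\m u'$ between finite Borel measures on the metrizable space $\B$. Consider the strictly positive function $(1+|\pi_{m+1}|^2)^{N-1}$. Its integral against $\mu_m$ is $N|\nu|$, by the definition of $\nu$. Its integral against $\mu'$ is also $N|\nu|$, by (\ref{beta}). Therefore $\mu_m=\mu'$. This says that under $\mu_m$ the variables $c$ and $y'$ are independent and $c$ has density $p_N$, which is the assertion for $m+1$. \hfill$\blacksquare$

\section{(Loop) $c$-function and the action of the affine Weyl group}

\noindent{\bf 5.1. Functional equations.} Let $\delta$ be the primitive imaginary root. To a real affine root $\beta=\alpha+n\delta$ we attach the affine function
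$$
\ell_\beta(x)=\la x+\kappa\Lambda_0,\beta^\vee\ra=\frac{2\big((x,\alpha)+n\kappa\big)}{(\alpha,\alpha)},\qquad x\in\h ,
$$
and we put $\ell_i=\ell_{\alpha_i}$. The zero sets of the $\ell_\beta$ are the {\it walls}. Each wall belongs to exactly one positive real root.

The group $W$ acts on $\h$ by isometries, with $s_ix=x-\ell_i(x)\alpha_i$. It contains the translations by $\kappa Q^\vee$ and permutes the alcoves simply transitively. The fundamental alcove
$$
A=\{x:\ \ell_i(x)>0\ \mbox{ for all } i\}=\{x:\ 0<(x,\alpha)<\kappa\ \mbox{ for all }\alpha>0\}
$$
contains $\rho$. The walls of $\beta_1,\dots,\beta_m$ are exactly those that separate $A$ from $v_m^{-1}A$.

For a bi-invariant measure $\mu$ of level $l$ put
$$
M(x)=\int a(g)^{2(x-\rho)}\,d\mu(g)\in(0,\infty].
$$
By a {\it Laplace transform} we mean a function $x\mapsto\int e^{(x,y)}d\nu(y)$, where $\nu$ is a nonzero positive measure on $\h$. Such a function is logarithmically convex. It is real analytic in the interior of the convex set where it is finite.\\

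\noindent{\bf Proposition 5.1.} {\it i) For each $i$ there is a Laplace transform $M_i$ such that $M_i(s_ix)=M_i(x)$ for all $x$, and $M_i(x)=\ell_i(x)M(x)$ when $\ell_i(x)>0$.\\
ii) $M$ is finite on $A$.\\
iii) For each reduced word of length $m$ there is a Laplace transform $M^{(m)}$ such that}
$$
M^{(m)}(x)=M(x)\prod_{j=1}^m\frac{\ell_{\beta_j}(x)}{\ell_{\beta_j}(\rho)},\qquad x\in A .
$$

\noindent{\bf Proof.} i) Put $\Lambda=x-\rho+l\Lambda_0$, so that $\la\Lambda,\alpha_j^\vee\ra=\ell_j(x)-1$. For $g$ in the big cell,
$$
a(g)^{2(x-\rho)}|\sigma_0(g)|^{2l}=|h(g)^\Lambda|^2=\prod_j|\sigma_j(g)|^{2(\ell_j(x)-1)} .
$$
Let $P(g)$ be the $2\times2$ matrix of coefficients of $g$ on the orthonormal vectors $\xi_{\Lambda_i}$, $f_i\xi_{\Lambda_i}$. Their span is stable under $H$ and $\N^+$, and its orthogonal complement is stable under $\N^-$. Hence $\det P(g)=h(g)^{2\Lambda_i-\alpha_i}$. For $k,k'\in K_i$ we have
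$$
\sigma_i(kgk')=(kP(g)k')_{11},\qquad \sigma_j(kgk')=\sigma_j(g)\quad(j\neq i).
$$
Let $\omega(g)$ be the number attached to $P(g)$ in Proposition 2.1. If $\ell_i(x)>0$, that proposition gives
$$
\iint|h(kgk')^\Lambda|^2\,dk\,dk'
=\frac{\psi_{\ell_i(x)}(\omega(g))}{\ell_i(x)}\,\big|h(g)^{\Lambda-(\ell_i(x)-1)\alpha_i/2}\big|^2 .
$$
Now apply (\ref{inv}) to $\varphi=a^{2(x-\rho)}$ and average over $k,k'\in K_i$. We find that $\ell_i(x)M(x)$ equals
$$
M_i(x)=\int a(g)^{x+s_ix-2\rho+\alpha_i}\,\psi_{\ell_i(x)}(\omega(g))\,d\mu(g).
$$
This expression is defined for all $x$. It is $s_i$-invariant because $\psi_s$ is even in $s$, and it is a Laplace transform by (\ref{psi}).

ii) The set $A_0=\{x\in A: M(x)<\infty\}$ is convex and contains $\rho$. Let $x\in A_0$. By i) and convexity, $M_i$ is finite on the segment $[x,s_ix]$. The half of this segment on which $\ell_i>0$ stays in $A$, because $\la\alpha_i,\alpha_j^\vee\ra\le0$ for $j\ne i$. So this half lies in $A_0$. It follows that $\overline{A_0}$ is stable under the orthogonal projection onto each wall of $A$.

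Projecting cyclically onto the $r$ walls of $A$ that meet at a vertex produces a sequence converging to that vertex. Thus $\overline{A_0}$ contains all the vertices and equals $\overline A$. Since $A_0$ is convex, $A_0=A$.

iii) Put $M^{(m)}(x)=\int a^{2(x-\rho)}d\mu_m$ and note that $N_j=\ell_{\beta_j}(\rho)$. The formula follows from (\ref{afact}), Theorem 4.1 and (\ref{beta}). \hfill$\blacksquare$\\

\noindent{\bf 5.2. Evaluation of the integral.} We use Landau's theorem (\cite{widder}, Chapter II, \S5): the Laplace transform of a positive measure on $\R$ cannot be continued analytically through a finite endpoint of its interval of convergence.\\

\noindent{\bf Theorem 5.1.} {\it Let $\mu$ be any bi-invariant measure of level $l\ge0$, and let $\lambda\in\h\otimes\C$. The function $a^{2\lambda}$ is $\mu$-integrable if and only if ${\rm Re}\,\lambda+\rho\in A$. In that case its integral is given by (\ref{main}).}\\

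\noindent{\bf Proof.} Put
$$
\Delta(x)=\prod_{\alpha>0}\sin\Big(\frac{\pi}{\kappa}(x,\alpha)\Big).
$$
This function is positive on $A$ and changes sign under each $s_i$. It has a simple zero at every point that lies on exactly one wall.

Define $\Theta=M\Delta$ on $A$, and extend $\Theta$ to all open alcoves by $W$-invariance. Consider a point of $\overline A$ that lies on the $i$-th wall and on no other wall. It is interior to the convex hull of $A\cup s_iA$, on which $M_i$ is finite. Near this point $M_i\Delta/\ell_i$ is positive, analytic and $s_i$-invariant, and it agrees with $\Theta$ on $A$. So $\Theta$ extends to a positive, analytic, $W$-invariant function on the set of all points that lie on at most one wall. We must show that it is constant.

Choose $q\in\kappa Q^\vee$ orthogonal to no root. Choose $x\in A$ such that the line $x+\R q$ contains no point lying on two walls. This excludes only countably many hyperplanes. The function
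$$
f(s)=\log\Theta(x+sq)
$$
is analytic on $\R$ and has period $1$. Let $T$ be the set of those $s$ for which $x+sq$ lies on a wall. It is discrete, invariant under $s\mapsto s+1$, and does not contain $0$. The expansion $\pi^2/\sin^2\pi s=\sum_{n\in\mathbb{Z}}(s-n)^{-2}$ gives
\begin{equation}\label{cot}
\frac{d^2}{ds^2}\log|\Delta(x+sq)|=-\sum_{t\in T}\frac1{(s-t)^2},\qquad s\notin T .
\end{equation}

Let $n\ge2$. Take a reduced word for which $v_m^{-1}$ is the translation by $2nq$. The walls of $\beta_1,\dots,\beta_m$ are those met by $x+sq$ for $0<s<2n$. The function
$$
L(s)=\frac{\Theta(x+sq)}{\Delta(x+sq)}\prod_{t\in T\cap(0,2n)}(s-t)
$$
extends analytically, without zeros, to a neighborhood of $[0,2n]$.

By Proposition 5.1 iii), near $s=0$ it is a constant multiple of $M^{(m)}(x+sq)$. The latter is the Laplace transform of a positive measure on $\R$. By Landau's theorem this transform converges on all of $[0,2n]$, and so the identity persists there. Hence $\log|L|$ is convex on $[0,2n]$. By (\ref{cot}) and continuity,
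$$
f''(s)\ \ge\ -\sum_{t\in T\setminus(0,2n)}\frac1{(s-t)^2},\qquad 0<s<2n .
$$
For $s\in[n,n+1]$ the right side is $O(1/n)$. Since $f$ is periodic, letting $n\to\infty$ gives $f''\ge0$ everywhere. A periodic convex function is constant.

Thus the derivative of $\Theta$ in the direction $q$ vanishes on a dense subset of $A$, and hence on $A$. The admissible vectors $q$ span $\h$, so $\Theta$ is constant on $A$. As $M(\rho)=1$, we conclude that
$$
M(x)=\frac{\Delta(\rho)}{\Delta(x)},\qquad x\in A .
$$
Both sides of (\ref{main}) are holomorphic in the tube ${\rm Re}\,\lambda+\rho\in A$, so they agree there. Finally, $M$ is convex and tends to infinity at the boundary of $A$. It is therefore infinite outside $A$. \hfill$\blacksquare$\\

\noindent{\bf 5.3. Relation to the $\Gamma$-function and the zero mode.} An element of the big cell also has a Birkhoff factorization $g=g_-g_0g_+$ modulo $\C^*$. Here $g_0\in G$, and $g_\pm\in G(\C[[z^{\pm1}]])$ have constant term $1$. The diagonal of $g$ is that of the zero mode $g_0$.\\

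\noindent{\bf Theorem 5.2.} {\it Let $\mu$ be a bi-invariant measure of level $l$.\\
i) Let $Y_\alpha,Y'_\alpha$ $(\alpha>0)$ be independent gamma variables with shape parameters $(\rho,\alpha)/\kappa$ and $1-(\rho,\alpha)/\kappa$. Then $\log a(g)$ has the same law as
$$
\frac1{2\kappa}\sum_{\alpha>0}\log\Big(\frac{Y_\alpha}{Y'_\alpha}\Big)\,\alpha .
$$
ii) The law of $g_0$ depends only on $K$ and $l$.\\
iii) For $K=SU(2)$, write ${\rm tr}\,g_0^*g_0=2\cosh\omega$ with $\omega\ge 0$. The density of $g_0$ with respect to Haar measure on $SL(2,\C)$ is proportional to
$$
\frac{\sinh(\kappa\omega/2)}{\sinh\omega\,\cosh^3(\kappa\omega/2)} .
$$
At level $0$ it is proportional to $({\rm tr}\,g_0^*g_0)^{-3}$.}\\

\noindent{\bf Proof.} i) By Euler's reflection formula, each factor in (\ref{main}) equals
$$
\frac{\Gamma(b+w)\,\Gamma(1-b-w)}{\Gamma(b)\,\Gamma(1-b)},\qquad
b=\frac{(\rho,\alpha)}{\kappa},\quad w=\frac{(\lambda,\alpha)}{\kappa}.
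$$
This is the mean of $(Y_\alpha/Y'_\alpha)^w$.

ii) Constant loops in $K$ fix $\sigma_0$ and act on $g_0$ by left and right multiplication. So the law of $g_0$ is $K$-bi-invariant, and Proposition 2.2 applies.

iii) The radial part of Haar measure is $\sinh^2\omega\,d\omega$. By (\ref{rankone}), for $0<s<\kappa$ the integral of $|(g_0)_{11}|^{2(s-1)}$ against the stated density is a constant times
$$
\frac1{s^2}\int_0^\infty\frac{\sinh(s\omega)\sinh(\kappa\omega/2)}{\cosh^3(\kappa\omega/2)}\,d\omega
=\frac1{\kappa s}\int_0^\infty\frac{\cosh(s\omega)}{\cosh^2(\kappa\omega/2)}\,d\omega
=\frac{2\pi}{\kappa^3\sin(\pi s/\kappa)} .
$$
After normalization at $s=1$ this agrees with (\ref{main}). Proposition 2.2 completes the proof. At level $0$ we have $\kappa=2$. \hfill$\blacksquare$

\section{Open questions}

\noindent{\bf 6.1. Uniqueness.} All bi-invariant measures of a given level give the same law to $g_0$, and to the coordinates $\zeta_j$ of any reduced word. These variables do not exhaust the coordinates on the formal completion, because the imaginary roots never occur among the $\beta_j$. Whether the measure itself is unique is left open here.\\

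\noindent{\bf 6.2. Imaginary roots and the loop $ax+b$ group.} In Pickrell's conjectural product formula the coordinates attached to the imaginary roots are Gaussian. For $SU(2)$, the sets $S_m$ decrease to a set of triangular loops, that is, to a complex version of the loop $ax+b$ group. It would be interesting to obtain the Cameron--Martin formula for these coordinates as a limit of translation formulas for the measures $\mu_m$.\\

\noindent{\bf 6.3. Symmetric spaces.} There are analogous questions for loops in a compact symmetric space \cite{sigma}, \cite{notes}. Proposition 5.1 i) uses two independent actions of $K_i$, and it would need a replacement in that setting.

\begin{thebibliography}{99}
\bibitem{baverez} G. Baverez, {\it Unitarising measures for Kac-Moody algebras}, arXiv:2602.06094.
\bibitem{bgkp} A. Braverman, H. Garland, D. Kazhdan, M. Patnaik, {\it An affine Gindikin--Karpelevich formula}, Contemp. Math. {\bf 610} (2014), 43--64.
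\bibitem{gkr} C. Guillarmou, A. Kupiainen, R. Rhodes, {\it Probabilistic construction of the $\mathbb{H}^3$-Wess--Zumino--Witten conformal field theory and correspondence with Liouville theory}, preprint, 2025.
\bibitem{helgason} S. Helgason, {\it Groups and Geometric Analysis}, Academic Press, 1984.
\bibitem{kac} V. G. Kac, {\it Infinite Dimensional Lie Algebras}, 3rd ed., Cambridge University Press, 1990.
\bibitem{kumar} S. Kumar, {\it Kac--Moody Groups, their Flag Varieties and Representation Theory}, Birkh\"auser, 2002.
\bibitem{lu} J.-H. Lu, {\it Coordinates on Schubert cells, Kostant's harmonic forms, and the Bruhat Poisson structure on $G/B$}, Transform. Groups {\bf 4} (1999), 355--374.
\bibitem{memoir} D. Pickrell, {\it Invariant measures for unitary groups associated to Kac--Moody Lie algebras}, Mem. Amer. Math. Soc. {\bf 146} (2000), no. 693.
\bibitem{sigma} D. Pickrell, {\it Homogeneous Poisson structures on loop spaces of symmetric spaces}, SIGMA {\bf 4} (2008), 069.
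\bibitem{notes} D. Pickrell, {\it Notes on invariant measures for loop groups}, arXiv:2207.09913.
\bibitem{pp} D. Pickrell, B. Pittman-Polletta, {\it Unitary loop groups and factorization}, J. Lie Theory {\bf 20} (2010), 93--112.
\bibitem{widder} D. V. Widder, {\it The Laplace Transform}, Princeton University Press, 1941.
\bibitem{zeitlin} A. M. Zeitlin, {\it Unitary representations of a loop $ax+b$ group, Wiener measure and $\Gamma$-function}, arXiv:1012.4826.
\end{thebibliography}

\end{document}
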